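\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dE}{\dim_{\mathcal H}^0}
\newcommand{\dQ}{\dim_{\mathcal H}^\xi}
\newcommand{\dP}{\dim_{\mathcal P}^0}
\newcommand{\diam}{\operatorname{diam}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Uniform and sharp KPZ formulas\\ for the Liouville quantum gravity metric}
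\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Pfeffer proved that, for $\gamma\in(0,2)$, the KPZ formula relates the Euclidean and $\gamma$-Liouville quantum gravity (LQG) Hausdorff dimensions of a Borel set $X$ which is independent of the field. We show that a.s.\ the formula holds simultaneously for the images of $X$ under all smooth diffeomorphisms, so the diffeomorphism may depend on the field. More generally, it holds simultaneously over any family of bi-Lipschitz maps whose metric entropy is below an explicit threshold. The threshold is optimal when $X$ has dimension in $(0,2)$.

We also answer a question of Pfeffer, who asked whether the Hausdorff dimension formula extends beyond the subcritical phase. It does extend to $\gamma=2$; in particular, the critical LQG metric has dimension $2/\xi_{\mathrm c}$. It fails for every supercritical parameter. In that phase we find the exact range of quantum dimensions of sets with given Hausdorff dimension and given packing dimension less than $Q^2/2$. The top of the range is the KPZ formula with a shifted background charge.
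\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Liouville quantum gravity (LQG) is the random geometry obtained by weighting the plane by an exponential of the Gaussian free field (GFF) $h$. For each $\xi>0$ it has a distance function $D_h$, in which lengths are formally weighted by $e^{\xi h}$~\cite{DDDF,GM,DGuniq}. The behavior of $D_h$ under spatial scaling is described by a \emph{background charge} $Q=Q(\xi)>0$. In the \emph{subcritical} phase $Q>2$, one has $Q=2/\gamma+\gamma/2$ for some $\gamma\in(0,2)$, and $D_h$ is the $\gamma$-LQG metric. The \emph{critical} case $Q=2$, or $\gamma=2$, occurs at a single value $\xi_{\mathrm c}$. In the \emph{supercritical} phase $Q<2$, some points are at infinite distance from all others.

Write $\dE X$ and $\dQ X$ for the Hausdorff dimensions of $X\subset\CC$ in the Euclidean metric and in $D_h$, and $\dP X$ for its Euclidean packing dimension. Put
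\begin{equation}
\psi(\lambda):=Q\lambda-\frac{\lambda^2}{2},\qquad \lambda_Q(s):=Q-\sqrt{Q^2-2s}\quad\text{for } s\in[0,Q^2/2],
\end{equation}
so that $\lambda_Q$ is the inverse of $\psi|_{[0,Q]}$. The main theorem of Gwynne and Pfeffer~\cite[Theorem 1.4]{GP} is the following form of the Knizhnik--Polyakov--Zamolodchikov (KPZ) relation. If $Q>2$ and $X$ is a Borel set independent of $h$, then a.s.
\begin{equation}\label{eq-kpz}
\dQ X=\xi^{-1}\lambda_Q(\dE X).
\end{equation}
Earlier versions, with quantum dimension defined through a random measure, are due to Benjamini and Schramm~\cite{BS}, Duplantier and Sheffield~\cite{DS}, and Rhodes and Vargas~\cite{RV}. This paper studies how far each of the two hypotheses of~\eqref{eq-kpz} can be relaxed.

The first hypothesis is independence, which cannot simply be dropped~\cite{Aru,GP}. The optimal upper bound for arbitrary sets is~\cite[Theorem 1.8]{GP}: if $Q>2$, then a.s.\ every Borel set $X$ satisfies
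\begin{equation}\label{eq-worst}
\dQ X\le W(\dE X),\qquad
W(x):=\begin{cases}\dfrac{x}{\xi(Q-\sqrt{4-2x})},& x\le 2-\gamma^2/2,\\[8pt] \gamma/\xi,& x\ge 2-\gamma^2/2.\end{cases}
\end{equation}
These results leave open whether~\eqref{eq-kpz} holds for a line segment, or for a translate of a fixed fractal, which is chosen after looking at $h$. We prove a bound which interpolates between~\eqref{eq-kpz} and~\eqref{eq-worst} according to the size of the family from which the set is chosen (Theorem~\ref{thm-uniform}). It shows that~\eqref{eq-kpz} holds exactly, with no exceptions, over large infinite-dimensional families.

The closest earlier results of this kind that we know concern random measures. Shmerkin and Suomala~\cite{SS} control the intersections of a random measure with all members of a parametrized family. Falconer and Jin~\cite{FJ} construct Gaussian multiplicative chaos simultaneously on finite-dimensional families of curves and fractals when the parameter is small. For the metric, Devlin~\cite{Dev} shows that the coordinate change rule holds for all conformal maps at once. There the field is transformed together with the set, whereas we keep the field fixed.

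The second hypothesis is $Q>2$. For general $\xi$, Pfeffer~\cite[Theorem 1.15]{Pf} proved that an independent Borel set with $\dP X<Q^2/2$ a.s.\ satisfies
\begin{equation}\label{eq-pfeffer}
\xi^{-1}\lambda_Q(\dE X)\le \dQ X\le \xi^{-1}\lambda_Q(\dP X).
\end{equation}
Immediately after that theorem he raises the question of whether packing dimension can be replaced by Hausdorff dimension. We show that it can for $Q=2$, with no restriction on $X$ (Theorem~\ref{thm-critical}). For $Q<2$ it cannot, and we find the optimal upper bound (Theorem~\ref{thm-super}). KPZ formulas for critical \emph{measures} were proved in~\cite{DRSV,BKNSW}. For the box-counting dimension in one-dimensional cascades, Falconer and Troscheit~\cite{FT} showed that the quantum dimension need not be a function of the Euclidean one.

\subsection{The LQG metric}\label{sec-metric}

Throughout, $h$ is a whole-plane GFF, $h_r(z)$ is its average on $\partial B_r(z)$, and $h_1(0)=0$. We let $D_h$ be the LQG metric with parameter $\xi$, which exists and is unique up to a constant factor~\cite{GM,DGuniq}. Let $A_{a,b}(z)$ be the annulus with center $z$ and radii $a<b$. The distance \emph{across} an annulus is the distance between its boundary circles. The distance \emph{around} it is the infimal length of a loop in it which separates these circles. We use the following properties.

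\begin{enumerate}
\item[I.] $D_h$ is a lower semicontinuous length metric with values in $[0,\infty]$. Paths of finite $D_h$-length are Euclidean continuous~\cite[Proposition 1.10]{Pf}.
\item[II.] (Weyl scaling.) Adding a continuous function $f$ to $h$ multiplies the length element by $e^{\xi f}$.
\item[III.] Fix $0<a<b$, and let $Z$ be the $D_h$-distance across or around $A_{ar,br}(z)$. Then all positive and negative moments of $r^{-\xi Q}e^{-\xi h_r(z)}Z$ are bounded uniformly in $r>0$ and $z\in\CC$. See~\cite[Proposition 1.8]{Pf}, or~\cite[Lemma 2.1]{DGcrit} and the comment after it.
\end{enumerate}

The only other result on $D_h$ which enters the proofs is~\eqref{eq-worst}. We state our theorems for deterministic sets and families. By conditioning, they apply to random ones independent of $h$. As in~\cite[Section 2.2]{GP}, the subcritical results transfer to a GFF plus a continuous function on any domain.

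\subsection{Main results}

\begin{defn}
Let $X\subset\CC$ be bounded. A family $\Phi$ of maps $X\to\CC$ is \emph{admissible} if the maps are uniformly bounded and are all $L$-bi-Lipschitz for a common $L$. It has \emph{order at most $\theta$} if it has $\ep$-dense subsets, for the uniform norm, of cardinality at most $\exp(\ep^{-\theta+o(1)})$ as $\ep\to0$.
\end{defn}

\begin{thm}\label{thm-uniform}
Let $Q>2$. Let $X$ be a bounded Borel set, $s=\dE X$, and $\lambda=\lambda_Q(s)$. Let $\Phi$ be an admissible family of order at most $\theta$. Almost surely,
\begin{equation}\label{eq-interpolate}
\dQ\phi(X)\le\max\{\lambda/\xi,\;W(\theta\wedge s)\}\qquad\text{for every }\phi\in\Phi.
\end{equation}
If
\begin{equation}\label{eq-threshold}
\theta\le\theta_*(s):=\lambda\left(\sqrt{Q^2-2s}-\sqrt{4-2s}\right),
\end{equation}
then a.s.\ $\dQ\phi(X)=\lambda/\xi$ for every $\phi\in\Phi$.
\end{thm}

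The case $\Phi=\{\mathrm{id}\}$ is~\eqref{eq-kpz}. Since $\theta_*(s)>0$ for $s>0$, the theorem also covers all smooth maps.

\begin{cor}\label{cor-smooth}
Let $Q>2$ and let $X\subset\CC$ be Borel. Almost surely, for every open $O\subset\CC$ and every $C^\infty$ diffeomorphism $\phi$ of $O$ onto an open subset of $\CC$,
\[
\dQ\phi(X\cap O)=\xi^{-1}\lambda_Q\big(\dE(X\cap O)\big).
\]
In particular, a.s.\ every smooth regular curve has quantum dimension $\xi^{-1}\lambda_Q(1)$.
\end{cor}
\begin{proof}
Fix a closed disk $B$ with rational center and radius, and integers $k,L\ge1$. The $L$-bi-Lipschitz maps on $B$ with $C^k$ norm at most $L$ form a family of order at most $2/k$, by the entropy bound of Kolmogorov and Tikhomirov~\cite{KT}. Apply Theorem~\ref{thm-uniform} to $X\cap B$ and each of these countably many families. If $B\subset O$, then for every $k$ the map $\phi|_B$ belongs to one of them. Taking $k$ large gives the formula for $\phi(X\cap B)$; if $\dE(X\cap B)=0$, use~\eqref{eq-interpolate} instead. Countable stability of dimension gives the first claim. For the second, take $X=\mathbb R$.
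\end{proof}

For example, when $\gamma=\sqrt{8/3}$, all smooth curves have quantum dimension $5-\sqrt{13}$. The next result shows that Theorem~\ref{thm-uniform} is optimal.

\begin{prop}\label{prop-sharp}
Let $Q>2$, $s\in(0,2]$ and $\theta,\ep>0$. There are a compact set $X$ with $\dE X=s$ and an admissible family $\Phi$ of order at most $\theta$ such that, with probability at least $3/4$, some $\phi\in\Phi$ attains the bound~\eqref{eq-interpolate} to within $\ep$. Consequently, for $s\in(0,2)$ the threshold $\theta_*(s)$ cannot be increased.
\end{prop}

We now leave the subcritical phase.

\begin{thm}\label{thm-critical}
Let $Q=2$. For every Borel set $X\subset\CC$, the KPZ formula~\eqref{eq-kpz} holds a.s. In particular, $(\CC,D_h)$ a.s.\ has Hausdorff dimension $2/\xi_{\mathrm c}$.
\end{thm}

Note that for $Q=2$, the upper bound in~\eqref{eq-pfeffer} does not apply to sets of packing dimension $2$, such as the plane itself. For $Q<2$ and $0\le p<Q^2/2$, define
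\begin{equation}
\kappa(p):=\begin{cases}\dfrac{2-Q}{2-p},&p\le 2Q-2,\\[10pt] \dfrac{1}{Q+\sqrt{Q^2-2p}},&p\ge 2Q-2.\end{cases}
\end{equation}

\begin{thm}\label{thm-super}
Let $Q<2$ and $0\le s\le p<Q^2/2$, and put $\wt Q:=Q-\kappa(p)(p-s)$. If $X$ is a Borel set with $\dE X=s$ and $\dP X=p$, then a.s.
\begin{equation}\label{eq-super}
\frac{Q-\sqrt{Q^2-2s}}{\xi}\le\dQ X\le\frac{\wt Q-\sqrt{\wt Q^2-2s}}{\xi}.
\end{equation}
Conversely, every number in this interval is the a.s.\ value of $\dQ X$ for some compact set $X$ with $\dE X=s$ and $\dP X=p$.
\end{thm}

When $0<s<p$, the right side of~\eqref{eq-super} lies strictly between the two sides of~\eqref{eq-pfeffer}; see~\eqref{eq-between}. So~\eqref{eq-kpz} fails for some compact sets whenever $Q<2$, and the upper bound in~\eqref{eq-pfeffer} is not sharp. For $p>Q^2/2$ the quantum dimension can be infinite however small $s>0$ is (Remark~\ref{rem-infinite}). We do not treat $p=Q^2/2$ in the supercritical phase.

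\subsection{Outline and basic notation}

Section~\ref{sec-thick} proves a concentration bound and uses it to construct points of prescribed thickness. These points give all of our lower bounds. Section~\ref{sec-uniform} proves Theorem~\ref{thm-uniform} and Proposition~\ref{prop-sharp}. Sections~\ref{sec-critical} and~\ref{sec-super} prove Theorems~\ref{thm-critical} and~\ref{thm-super}. The last three sections are independent of each other.

We write $\diam$ for $D_h$-diameter. The letter $V$ denotes a fixed large disk which contains all points under consideration. In almost sure statements, an error $o(n)$ may be random, but it is uniform over $V$. Let $\mathcal G_n:=\frac1{100}e^{-n}\ZZ^2$, and let $z_n$ be a point of $\mathcal G_n$ nearest to $z$, with ties broken by a fixed rule.

If $X$ is bounded and $\sigma>\dE X$, then there are sets $P_n\subset\mathcal G_n$ such that
\begin{equation}\label{eq-cover}
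\#P_n\le e^{\sigma n},\qquad\text{and each $z\in X$ has $z_n\in P_n$ for infinitely many $n$.}
\end{equation}
To see this, pool a sequence of covers of $X$ whose $\sigma$-dimensional sums have a small total, and sort their elements by diameter. Conversely, if each point of $X$ lies in infinitely many of the sets $A_i$, and some tail of $\sum_i(\diam A_i)^d$ is finite, then $\dQ X\le d$.

\section{Points of prescribed thickness}\label{sec-thick}

In this section $\xi>0$ is arbitrary.

\subsection{Estimates for the field and the metric}

We use the standard white noise decomposition of a log-correlated field; see, e.g.,~\cite{DRSV}. Let $\mathsf k\ge0$ be smooth, radial and supported in $B_{1/2}(0)$, with $\int\mathsf k^2=1$. Let $\mathsf K=\mathsf k*\mathsf k$. Given a white noise $\mathcal W$ on $\CC\times\mathbb R$, set
\[
\eta_{a,b}(z):=\int_a^b\!\!\int_\CC e^u\,\mathsf k(e^u(z-w))\,\mathcal W(dw,du),\qquad \eta_n:=\eta_{0,n},\qquad T_n(z):=Qn-\eta_n(z).
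\]
The field $\eta_{a,b}$ is smooth and stationary, with covariance $\int_a^b\mathsf K(e^u(z-z'))\,du$ and variance $b-a$. Its restrictions to sets at mutual distance at least $e^{-a}$ are independent. Fields on disjoint intervals $(a,b)$ are independent. Also $\EE e^{-\lambda T_n(z)}=e^{-\psi(\lambda)n}$.

Since $\int_{\mathbb R}(\mathsf K(e^uz)-1_{u<0})\,du=-\log|z|+\text{const}$, the field $\eta_{-\infty,\infty}$ is a whole-plane GFF modulo additive constant. We take $h$ to be this field, normalized by $h_1(0)=0$.

The law of $\eta_{n-1,n}(e^{-n}\,\cdot)$ does not depend on $n$, and its $C^1$ norm on a unit square has a Gaussian tail. By a union bound over $O(e^{2n})$ squares and Borel--Cantelli, a.s.
\begin{equation}\label{eq-C1}
\sup_V\big(|\eta_{n-1,n}|+e^{-n}|\nabla\eta_{n-1,n}|\big)=O(\sqrt n).
\end{equation}
Summing over scales shows that a.s., for each fixed $C$,
\begin{equation}\label{eq-cont}
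T_{n'}(z')=T_n(z)+o(n)\quad\text{whenever } |z-z'|\le Ce^{-n}\text{ and } |n-n'|\le Cn^{1/3}.
\end{equation}

With $r=e^{-n}$, define
\[
\ell_n(x):=D_h(\text{around }A_{2r,3r}(x))+D_h(\text{across }A_{r/2,5r}(x)).
\]

\begin{lem}\label{lem-moments}
Let $r=e^{-n}$, and let $x,x'\in V$ satisfy $|x-x'|\le r$. The random variables
\[
e^{\xi T_n(x)}\ell_n(x')\qquad\text{and}\qquad e^{-\xi T_n(x)}\big/D_h(\textup{across }A_{r/4,r/2}(x'))
\]
have all positive moments bounded uniformly in $n,x,x'$.
\end{lem}
\begin{proof}
By property III and Cauchy--Schwarz, it suffices to bound the variance of the centered Gaussian variable $h_r(x')-\eta_n(x)$. Let $\omega_n$ be the uniform probability measure on $\partial B_{e^{-n}}(x')$, and put
\[
Z_n:=(\eta_{-\infty,n},\omega_n-\delta_{x'})+(\eta_{n,\infty},\omega_n).
\]
By scaling, the law of $Z_n$ does not depend on $n$. Its variance is finite, because $1-\mathsf K(z)=O(|z|^2)$ and the logarithm is integrable on a circle. Now
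\[
h_r(x')-\eta_n(x)=Z_n-Z_0+h_1(x')+\big(\eta_n(x')-\eta_n(x)\big),
\]
and each term has bounded variance.
\end{proof}

The chaining argument in the next lemma is the one used in~\cite{Pf,DGcrit}.

\begin{lem}\label{lem-metric}
Almost surely, for all $z,w\in V$ and all $n$,
\begin{align}
D_h(z,w)&\le\sum_{m\ge n}\big(\ell_m(z_m)+\ell_m(w_m)\big)&&\text{if }|z-w|\le e^{-n},\label{eq-chain}\\
\ell_n(z_n)&\le e^{-\xi T_n(z)+o(n)},\label{eq-ell}\\
D_h(z,w)&\ge e^{-\xi T_n(z)-o(n)}&&\text{if }|z-w|\ge e^{-n}.\label{eq-lower}
\end{align}
\end{lem}
\begin{proof}
By Markov's inequality and Borel--Cantelli, the variables of Lemma~\ref{lem-moments} with $x=x'\in\mathcal G_n\cap V$ are a.s.\ at most $e^{o(n)}$. Together with~\eqref{eq-cont}, this gives~\eqref{eq-ell}. It also gives~\eqref{eq-lower}, since a path from $z$ to $w$ must cross $A_{e^{-n}/4,e^{-n}/2}(z_n)$.

Let $\Gamma_m(z)$ be the union of a loop and a crossing which nearly attain $\ell_m(z_m)$. This set is connected. The crossing in $\Gamma_m(z)$ meets the loop in $\Gamma_{m+1}(z)$. If $|z-w|\le e^{-n}$, the crossing in $\Gamma_n(z)$ also meets the loop in $\Gamma_n(w)$. The sets $\Gamma_m(z)$ and $\Gamma_m(w)$ shrink to $z$ and $w$, so lower semicontinuity gives~\eqref{eq-chain}.
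\end{proof}

\subsection{A concentration bound}

We group the scales into blocks. Put
\[
t_j:=\lfloor j^{3/2}\rfloor,\qquad r_j:=e^{-t_j},\qquad \Delta_j:=t_j-t_{j-1},\qquad g_j:=\eta_{t_{j-1},t_j},\qquad \mathcal F_j:=\sigma(g_1,\dots,g_j).
\]
Then $\Delta_j=O(t_j^{1/3})$, so~\eqref{eq-cont} allows us to interpolate between the $t_j$. By~\eqref{eq-C1}, a.s.
\begin{equation}\label{eq-block}
\sup_V|g_j|=O(j^{5/4}),\qquad \sup_V|\nabla g_j|=O(j^{3/4}/r_j).
\end{equation}
Given a family $\Phi$ of order at most $\theta$, fix $(r_j/j)$-dense subsets $\Phi_j\subset\Phi$ with $\log\#\Phi_j\le e^{\theta t_j+o(t_j)}$. We say that a sequence $\phi_j\in\Phi_j$ \emph{approximates} $\phi$ if $\|\phi_j-\phi\|_\infty\le r_j/j$ for all $j$. Note that
\begin{equation}\label{eq-entropy}
\log\#\{(J,\phi_{J+1},\dots,\phi_j):J<j,\ \phi_i\in\Phi_i\}\le e^{\theta t_j+o(t_j)}.
\end{equation}

The idea of revealing one scale at a time, and combining concentration with a union bound over a net, comes from~\cite{SS}.

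\begin{lem}\label{lem-conc}
Let $\tau\ge0$ and $M_j=e^{o(t_j)}$. For each $j$, consider a collection of pairs $(\rho,w)$ indexed by a deterministic set $I_j$ with $\log\#I_j\le e^{\tau t_j+o(t_j)}$. Suppose that each $\rho$ is an $\mathcal F_{j-1}$-measurable finite measure on $\CC$, and each $w:\mathbb R\to[0,M_j]$ is a deterministic Borel function. Almost surely, for all large $j$ and all of these pairs,
\[
\left|\int\big(w(g_j(z))-\EE w(g_j(0))\big)\,\rho(dz)\right|^2\le e^{\tau t_j+o(t_j)}\,\rho(\CC)\,\sup_z\rho(B_{r_j}(z)).
\]
The error $o(t_j)$ is deterministic and does not depend on the pair.
\end{lem}
\begin{proof}
Partition $\CC$ into squares $S$ of side $r_{j-1}$, and split them into four classes by the parities of their coordinates. Given $\mathcal F_{j-1}$, the contributions of the squares in one class are independent and centered. The contribution of $S$ lies in an interval of length $M_j\rho(S)$. By Hoeffding's inequality, the square of the sum over one class exceeds
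\[
M_j^2\,(j+\log\#I_j)\sum_S\rho(S)^2
\]
with probability at most $2e^{-2j}/\#I_j$. Each $S$ is covered by $e^{o(t_j)}$ disks of radius $r_j$. Hence $\sum_S\rho(S)^2\le e^{o(t_j)}\rho(\CC)\sup_z\rho(B_{r_j}(z))$. A union bound and Borel--Cantelli finish the proof.
\end{proof}

We will apply this together with the following fact: if $a,a'\ge0$ and $|a'-a|\le\ep\sqrt a$, then $|\sqrt{a'}-\sqrt a|\le\ep$.

\subsection{Lower bound for quantum dimension}

For a single map and constant $\alpha$, the next proposition corresponds to the known lower bound for the dimension of the thick points in a fixed set~\cite{HMP,GHM}. We need uniformity over $\Phi$ in Section~\ref{sec-uniform} and non-constant $\alpha$ in Section~\ref{sec-super}.

\begin{prop}\label{prop-thick}
Let $\mu$ be a probability measure on a compact set $K\subset\CC$. Suppose that $\mu(B_{e^{-t}}(x))\le Ce^{-f(t)}$ for all $x\in\CC$ and $t\ge0$, where $f$ is Lipschitz. Let $\alpha:[0,\infty)\to\mathbb R$ be bounded and measurable, and put
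\[
G(t):=Qt-\int_0^t\alpha(u)\,du,\qquad H(t):=f(t)-\frac12\int_0^t\alpha(u)^2\,du.
\]
Let $\Phi$ be an admissible family on $K$ of order at most $\theta$, and let $\theta<\tau<\liminf_{t\to\infty}H(t)/t$. Almost surely, for every $\phi\in\Phi$ there is a finite nonzero measure $\nu$ on $K$ with the following properties.
\begin{enumerate}
\item[(a)] $T_n(\phi(x))=G(n)+o(n)$, uniformly over $x\in\supp\nu$.
\item[(b)] For large $t$, we have $\nu(F)\le\sup_{u\ge t}e^{-H(u)+\tau u+o(u)}$, uniformly over all unions $F$ of at most $e^{\tau t}$ closed disks of radius $e^{-t}$.
\item[(c)] $\dE\supp\nu\ge\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: approximating measures.}
Let $a_j:=\int_{t_{j-1}}^{t_j}\alpha$, $p_j:=\PP[|g_j(0)-a_j|\le1]$, and $w_j(y):=p_j^{-1}1_{|y-a_j|\le1}$. Then $\EE w_j(g_j(0))=1$. The formula for the Gaussian density and Jensen's inequality give
\begin{equation}\label{eq-pj}
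p_j^{-1}\le C\Delta_j^{1/2}\exp\Big(\frac12\int_{t_{j-1}}^{t_j}\alpha^2\Big).
\end{equation}
For an integer $J$ and a sequence $\phi_j\in\Phi_j$, define measures on $K$ by $\rho_J:=\mu$ and
\[
\rho_j(dx):=w_j\big(g_j(\phi_j(x))\big)\,\rho_{j-1}(dx),\qquad j>J.
\]
By~\eqref{eq-pj} and $j\log j=o(t_j)$, both $\rho_{j-1}$ and $\rho_j$ give mass at most $e^{-H(t_j)+o(t_j)}$ to any disk of radius $2Lr_j$. This bound is uniform over $J$ and the sequence.

\step{Step 2: concentration.}
A \emph{test set of level $k$} is a union of at most $e^{\tau t_{k+1}}$ open disks of radius $2r_k$, centered at points of $r_k\ZZ^2$ within distance $2$ of $K$. The logarithm of the number of test sets of level at most $j$ is at most $e^{\tau t_j+o(t_j)}$.

Apply Lemma~\ref{lem-conc} to $w_j$ and the pushforwards of $1_F\rho_{j-1}$ under $\phi_j$, where $F$ is $K$ or a test set of level at most $j$. By~\eqref{eq-entropy}, we may include all choices of $J$ and of the sequence. We find that a.s., for all large $j$ and all these choices,
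\begin{equation}\label{eq-sqrt}
\left|\sqrt{\rho_j(F)}-\sqrt{\rho_{j-1}(F)}\right|\le\ep_j,\qquad\text{where }\ep_j^2=e^{-H(t_j)+\tau t_j+o(t_j)}.
\end{equation}
The $\ep_j$ are summable by the choice of $\tau$. Fix a random $J$ such that~\eqref{eq-sqrt} holds for $j>J$ and $\sum_{j>J}\ep_j\le1/2$.

\step{Step 3: passing to the limit.}
Given $\phi\in\Phi$, take a sequence which approximates it. By~\eqref{eq-sqrt}, $\rho_j(K)\in[1/4,9/4]$ for all $j\ge J$. So $(\rho_j)$ has a nonzero weak subsequential limit $\nu$.

For each $j>J$, the support of $\nu$ lies in the closed set $\{|g_j\circ\phi_j-a_j|\le1\}$. By~\eqref{eq-block}, $g_j\circ\phi=a_j+O(1)$ on this set. Summing over $j$ and using~\eqref{eq-cont} gives (a).

Let $F$ be as in (b), and let $t_k\le t<t_{k+1}$ with $k>J$. Then $F\cap K$ lies in a test set $F'$ of level $k$. Since $F'$ is open,~\eqref{eq-sqrt} and Step 1 give
\[
\sqrt{\nu(F)}\le\sqrt{\rho_k(F')}+\sum_{j>k}\ep_j\le\sum_{j\ge k}e^{(-H(t_j)+\tau t_j+o(t_j))/2}.
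\]
A factor $j^2$ can be absorbed into $e^{o(t_j)}$, so the sum can be replaced by a supremum. This is (b).

The bound in (b) decays exponentially in $t$. If $\dE\supp\nu<\tau$, then~\eqref{eq-cover} and Borel--Cantelli would give $\nu=0$. This proves (c).
\end{proof}

\begin{cor}\label{cor-lower}
Let $X$ be a bounded Borel set with $s=\dE X\le Q^2/2$, and let $\lambda=\lambda_Q(s)$. Let $\Phi$ be admissible of order at most $\theta$, where $\theta\le s-\lambda^2/2$. Almost surely, $\dQ\phi(X)\ge\lambda/\xi$ for every $\phi\in\Phi$.
\end{cor}
\begin{proof}
We may assume $s>0$. Choose constants $\alpha\in(0,\lambda)$, $\sigma<s$ and $\tau$ with $\theta<\tau<\sigma-\alpha^2/2$. Frostman's lemma provides a compact $K\subset X$ and a measure to which Proposition~\ref{prop-thick} applies with $f(t)=\sigma t$. By (a) and~\eqref{eq-lower}, we have $D_h(z,w)\ge|z-w|^{\xi(Q-\alpha)+o(1)}$ on $\phi(\supp\nu)$. So (c) gives $\dQ\phi(X)\ge\tau/(\xi(Q-\alpha))$. Let $\sigma\uparrow s$, $\tau\uparrow s-\alpha^2/2$, and then $\alpha\uparrow\lambda$, along sequences. Since $s-\lambda^2/2=\lambda(Q-\lambda)$, the bound tends to $\lambda/\xi$.
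\end{proof}

With $\Phi=\{\mathrm{id}\}$, this recovers the lower bounds in Theorems~\ref{thm-critical} and~\ref{thm-super}, which are due to Pfeffer~\cite{Pf}.

\section{Proof of the uniform KPZ formula}\label{sec-uniform}

In this section $Q>2$. The function $W$ is continuous, and it is strictly increasing on $[0,2-\gamma^2/2]$. For $\lambda=\lambda_Q(s)$ we have
\begin{equation}\label{eq-algebra}
\theta_*(s)=s-\lambda^2/2-\lambda\sqrt{4-2s}\qquad\text{and}\qquad W(\theta_*(s))=\lambda/\xi.
\end{equation}
Indeed, $\beta=\lambda+\sqrt{4-2s}$ is the larger root of $2-\beta^2/2=\lambda(Q-\beta)$, and both sides then equal $\theta_*(s)$. This root is at least $\gamma$ because $\lambda\le\gamma$. By~\eqref{eq-algebra}, the second assertion of Theorem~\ref{thm-uniform} follows from~\eqref{eq-interpolate} and Corollary~\ref{cor-lower}. Likewise, the second assertion of Proposition~\ref{prop-sharp} follows from the first.

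\subsection{Upper bound for quantum dimension}

We follow the sum of the powers of the quantum diameters of a cover, one block of scales at a time. Lemma~\ref{lem-conc} controls this sum for all maps at once, provided that no small square carries too much of it. We delete the squares which do. The deleted set has Euclidean dimension about $\theta$, so it is handled by~\eqref{eq-worst}. Quantum diameters have only polynomial tails, so we must also keep track of all smaller scales inside each disk of the cover.

\begin{proof}[Proof of~\eqref{eq-interpolate}]
\textit{Step 1: setup.}
Fix $\lambda\in(\lambda_Q(s),2)$, $\sigma\in(s,\psi(\lambda))$ and $\tau>\theta$. Since~\eqref{eq-worst} gives $\dQ\phi(X)\le W(s)$, it suffices to show that a.s.
\begin{equation}\label{eq-goal}
\dQ\phi(X)\le\max\{\lambda/\xi,W(\tau)\}\qquad\text{for all }\phi\in\Phi.
\end{equation}
Because $t_{j+1}/t_j\to1$, there are disks $B_i=B_{r_{k_i}}(x_i)$, with $x_i\in X$ and $\sum_ir_{k_i}^\sigma<\infty$, which cover each point of $X$ infinitely often.

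A \emph{particle} is a triple $(i,k,y)$ with $k\ge k_i$, $y\in r_k\ZZ^2$ and $|y|\le(L+1)r_{k_i}$. Its initial mass is
\[
r_{k_i}^\sigma\,(r_k/r_{k_i})^Q.
\]
There are $O((r_{k_i}/r_k)^2)$ choices of $y$. Since $Q>2$, the total initial mass is finite.

\step{Step 2: evolution of the masses.}
Fix an integer $J$ and a sequence $\phi_j\in\Phi_j$, and keep only the particles with $k_i>J$. At stage $j=J+1,J+2,\dots$, the particle $(i,k,y)$ has position $\phi_j(x_i)+y$. It is \emph{active} if $k\ge j$ and it has not been deleted at an earlier stage. Stage $j$ consists of two operations.
\begin{itemize}
\item Call a half-open square of the grid $r_j\ZZ^2$ \emph{heavy} if the active particles in it have total mass greater than $r_j^\tau$. Delete the active particles in heavy squares.
\item Multiply the mass of each remaining active particle by
\[
\min\big\{\exp(\beta g_j(z)-\beta^2\Delta_j/2),\ \exp(j^{4/3})\big\}.
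\]
Here $z$ is its position, $\beta=\lambda$ if $j\le k_i$, and $\beta=2$ if $j>k_i$.
\end{itemize}
Particles which are deleted or no longer active keep their last mass. Let $\mathcal M_j$ be the total mass after stage $j$, including these particles. The initial total $\mathcal M_J$ is at most $1$ for large $J$.

Each multiplier has mean at most $1$ and is bounded by $e^{o(t_j)}$. For each value of $\beta$, the remaining active particles define an $\mathcal F_{j-1}$-measurable measure. This measure gives mass $O(r_j^\tau)$ to each disk of radius $r_j$. By Lemma~\ref{lem-conc} and~\eqref{eq-entropy}, a.s.\ for all large $j$, all $J<j$ and all sequences,
\[
\mathcal M_j\le\mathcal M_{j-1}+e^{-(\tau-\theta)t_j/2+o(t_j)}\sqrt{\mathcal M_{j-1}}.
\]
So there is a random $J_0$ such that $\sup_j\mathcal M_j\le2$ for all $J\ge J_0$ and all sequences. The rest of the proof is deterministic.

Fix $\phi\in\Phi$, a sequence which approximates it, and $J\ge J_0$. Let $S_i$ be the sum of the final masses of those particles with first coordinate $i$ which are never deleted. Each particle is deleted at most once, so
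\begin{equation}\label{eq-budget}
\sum_iS_i\le2,\qquad\sum_{j>J}r_j^\tau\,\#\{\text{heavy squares at stage }j\}\le2.
\end{equation}
Let $E_J$ be the union over $j>J$ of the closed $2r_j$-neighborhoods of the heavy squares at stage $j$.

\step{Step 3: diameters outside $E_J$.}
Let $k_i>J$, $n=t_{k_i}$, and $z\in A_i:=\phi(X\cap B_i)\setminus E_J$. For each $k\ge k_i$ there is a particle $(i,k,y)$ with $|z-\phi(x_i)-y|\le r_k$. At any stage $j\le k$, its position is within $r_j/j+r_k\le2r_j$ of $z$. So it is never deleted.

By~\eqref{eq-block}, the truncation at $\exp(j^{4/3})$ has no effect for large $j$. Moreover, with $m=t_k$, replacing all of the particle's positions by $z$ changes the logarithm of its final mass by $o(m)$. This logarithm is therefore
\[
-\sigma n-Q(m-n)+\lambda\eta_n(z)-\tfrac12\lambda^2n+2\eta_{n,m}(z)-2(m-n)+o(m).
\]
The error may depend on $J$, but it is uniform in $i$ and $z$. In terms of $T$, we obtain
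\begin{equation}\label{eq-Si}
\log S_i\ge(\psi(\lambda)-\sigma)n+(Q-2)(m-n)-\lambda T_n(z)-2\big(T_m(z)-T_n(z)\big)-o(m).
\end{equation}
By~\eqref{eq-cont}, this holds for every integer $m\ge n$.

Add $\lambda/2$ times~\eqref{eq-Si} to $1-\lambda/2$ times its special case $m=n$. The terms $T_n(z)$ cancel, and we get
\[
\log S_i\ge-\lambda T_m(z)+(\psi(\lambda)-\sigma)n+\tfrac\lambda2(Q-2)(m-n)-o(m).
\]
Hence there is $c>0$ such that $e^{-\xi T_m(z)}\le S_i^{\xi/\lambda}e^{-cm}$ for all large $i$, all $z\in A_i$ and all $m\ge n$. By~\eqref{eq-cont}, after decreasing $c$ this also holds for $m\ge n-\lceil\log 2L\rceil$.

The Euclidean diameter of $A_i$ is at most $2Le^{-n}$. So~\eqref{eq-chain} and~\eqref{eq-ell} give $(\diam A_i)^{\lambda/\xi}\le S_i$ for large $i$. By~\eqref{eq-budget},
\[
\dQ(\phi(X)\setminus E_J)\le\lambda/\xi.
\]

\step{Step 4: the deleted set.}
By~\eqref{eq-budget}, the Borel set $E:=\bigcap_{J\ge J_0}E_J$ has finite $\tau$-dimensional Euclidean Hausdorff measure. So $\dQ E\le W(\tau)$ by~\eqref{eq-worst}. Since $\phi(X)\subset E\cup\bigcup_{J\ge J_0}(\phi(X)\setminus E_J)$, this proves~\eqref{eq-goal}.
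\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
Replacing $\theta$ by $\min\{\theta,s,2-\gamma^2/2\}$ does not change~\eqref{eq-interpolate}, so we do this. Put $\beta=\sqrt{4-2\theta}$ and fix $\theta'\in(0,\theta)$. For a large integer $M$, let $N=2\lfloor e^{\theta'M}/2\rfloor$. We will find a bi-Lipschitz copy of a fixed Cantor set on which the field has thickness at least $\beta$.

\step{Step 1: a branching process.}
Call the closed unit disk \emph{good} if there are $N$ rational points of $B_{1/2}(0)$, at mutual distances greater than $4e^{-M}$, such that $\eta_M\ge\beta M$ on the closed disks of radius $e^{-M}$ about them.

This has probability tending to $1$ as $M\to\infty$. To see this, apply Proposition~\ref{prop-thick} to normalized Lebesgue measure on $\overline{B_{1/3}(0)}$, with $\Phi=\{\mathrm{id}\}$, a constant $\alpha>\beta$, and $\theta'<\tau<2-\alpha^2/2$. By (c), for all large $M$ the set $\supp\nu$ contains $N$ points at mutual distances greater than $5e^{-M}$. By (a) and~\eqref{eq-cont}, nearby rational points have the required property. Fix $M$ so that the probability is at least $7/8$ and $e^{-N/8}\le1/8$.

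If the unit disk is good, choose such a configuration by a fixed rule, and call its $N$ small disks the children. Repeat this inside each disk of generation $j$, after rescaling, with the field $\eta_{jM,(j+1)M}$. The disks of generation $j$ are at mutual distance at least $2e^{-jM}$. So we obtain a Galton--Watson tree.

Let $q_j$ be the probability that this tree has no rooted $(N/2)$-ary subtree of depth $j$. Then $q_0=0$, and
\[
q_{j+1}\le1/8+\PP[\operatorname{Bin}(N,q_j)>N/2].
\]
Hoeffding's inequality and induction give $q_j\le1/4$. By compactness, with probability at least $3/4$ there is an infinite $(N/2)$-ary subtree. Let $Y$ be its limit set. Then $\dE Y=d_M:=M^{-1}\log(N/2)\le\theta'$, and $T_n\le(Q-\beta)n+o(n)$ on $Y$. By~\eqref{eq-lower},
\[
\dQ Y\ge\frac{d_M}{\xi(Q-\beta)}.
\]
This exceeds $W(\theta)-\ep$ if $\theta'$ is close to $\theta$ and $M$ is large.

\step{Step 2: the set and the family.}
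Let $X_1$ be the self-similar set obtained by iterating one fixed configuration of $N/2$ disks with the same separation. In either $X_1$ or $Y$, two points whose addresses first differ in generation $j+1$ are at distance between $2e^{-(j+1)M}$ and $2e^{-jM}$. Thus $Y$ is an $e^M$-bi-Lipschitz image of $X_1$.

Let $X=X_0\cup X_1$, where $X_0\subset B_1(10)$ is compact and $\dE X_0=s$. Let $\Phi$ consist of the maps which are the identity on $X_0$ and which restrict to $e^M$-bi-Lipschitz maps from $X_1$ into $\overline{B_1(0)}$. This family is admissible. A map in $\Phi$ is determined up to $O(\delta)$ by its values, rounded to $\delta\ZZ^2$, at $O(\delta^{-d_M})$ points. So $\Phi$ has order at most $d_M\le\theta$. With probability at least $3/4$, some $\phi\in\Phi$ has $\phi(X)=X_0\cup Y$. Finally, $\dQ X_0=\lambda_Q(s)/\xi$ a.s.
\end{proof}

\section{Proof of the critical KPZ formula}\label{sec-critical}

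In this section $Q=2$. We may assume that $X$ is bounded, and by Corollary~\ref{cor-lower} only the upper bound is needed. The error $o(n)$ in~\eqref{eq-ell} is now too large, because $T_n(z)$ can be of order $\log n$.

Ding and Gwynne~\cite{DGcrit} met this difficulty in proving a logarithmic modulus of continuity for $D_h$. We borrow their idea that a walk which stays above a barrier cannot spend long near it. To obtain dimensions, we will sort annuli by their quantum size and count them over all Euclidean scales together.

\subsection{Moment estimates with a barrier}

For $x\in\mathcal G_m\cap V$, define a probability measure $\wt\PP=\wt\PP_{m,x}$ by $d\wt\PP=e^{2\eta_m(x)-2m}\,d\PP$. Equivalently,
\begin{equation}\label{eq-tilt}
\EE[F]=e^{-2m}\,\wt\EE\big[e^{2T_m(x)}F\big]\qquad\text{for }F\ge0.
\end{equation}
Let $\mathsf C_i(z):=\int_0^i\mathsf K(e^uz)\,du$. By the Cameron--Martin theorem, passing to $\wt\PP$ adds $2\mathsf C_i(\cdot-x)$ to $\eta_i$ for $i\le m$. So under $\wt\PP$, the process $(T_i(x))_{i\le m}$ is a standard Gaussian random walk.

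The field $h$ is shifted by $2\mathsf C_m(\cdot-x)$ minus the average of this function on the unit circle. That average is bounded, since $0\le\mathsf C_m(z)\le\log_+(1/|z|)$. For $i\le m$ we have $\mathsf C_m(z)=i+O(1)$ when $e^{-i}/3\le|z|\le6e^{-i}$. By Weyl scaling, the shift therefore changes
\[
Y_i:=e^{\xi T_i(x)}\max\{\ell_i(x'):x'\in\mathcal G_i,\ |x'-x|\le e^{-i}/50\}
\]
by a bounded factor. Lemma~\ref{lem-moments} now gives, for every $q>0$,
\begin{equation}\label{eq-Y}
\wt\EE[Y_i^q]\le C_q\qquad\text{uniformly in $m$, $x$ and $i\le m$.}
\end{equation}

For $b>0$, let $\mathcal A_b$ be the event that $\inf_VT_i\ge-b-\log(1+i)$ for all $i\ge0$.

\begin{lem}\label{lem-barrier}
We have $\PP[\mathcal A_b]\to1$ as $b\to\infty$.
\end{lem}
\begin{proof}
The supremum of $\eta_m-\eta_m(x)$ on $B_{e^{-m}}(x)$ is at most
\[
\sum_{k\le m}e^{k-m}\sup_{B_{e^{-k}}(x)}e^{-k}|\nabla\eta_{k-1,k}|,
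\]
so it has a Gaussian tail, uniformly in $m$. The same holds under $\wt\PP_{m,x}$, since $\mathsf C_m$ is maximal at $0$. By~\eqref{eq-tilt}, $\EE\sup_{B_{e^{-m}}(x)}e^{-2T_m}\le Ce^{-2m}$. Summing over $x$ gives $\EE\sup_Ve^{-2T_m}\le C$. Markov's inequality then yields $\PP[\mathcal A_b^c]\le Ce^{-2b}\sum_m(1+m)^{-2}$.
\end{proof}

It is thus enough to prove our almost sure statements on $\mathcal A_b$ for a fixed $b$. Constants may depend on $b$ from now on.

\begin{lem}\label{lem-crit-moment}
Let $\beta\in(2,2.1)$, $c\ge0$ and $\ep>0$. There is a constant $C$ such that, for $0\le n\le m$ and $x\in\mathcal G_m\cap V$,
\[
\EE\big[\ell_m(x)^{\beta/\xi}e^{cT_n(x)};\mathcal A_b\big]\le Ce^{-2m}e^{(c^2/2+\ep)n}(1+m-n)^{-5/4}.
\]
\end{lem}
\begin{proof}
Write $T_i=T_i(x)$ and $b_m=b+\log(1+m)$. By~\eqref{eq-tilt},~\eqref{eq-Y} and H\"older's inequality, for any $q>1$ the left side is at most
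\begin{equation}\label{eq-holder}
Ce^{-2m}\,\wt\EE\Big[e^{-q(\beta-2)T_m+qcT_n};\ \min_{n\le i\le m}T_i\ge-b_m\Big]^{1/q}.
\end{equation}
We use the standard ballot estimate (see, e.g.,~\cite[Section 2]{AS}). For a standard Gaussian walk $S$ and $a,k,v\ge0$, it states that
\[
\PP\Big[\min_{i\le v}S_i\ge-a,\ S_v+a\in[k,k+1]\Big]\le C(1+a)(1+k)(1+v)^{-3/2}.
\]
Apply it conditionally on $T_n$, with $a=T_n+b_m$ and $v=m-n$, and sum over integers $k\ge0$. The expectation in~\eqref{eq-holder} is then at most
\[
Ce^{q(\beta-2)b_m}(1+v)^{-3/2}\,\wt\EE\big[(1+b_m+|T_n|)e^{qcT_n}\big]\le C(1+m)^{q/10}(1+v)^{-3/2}(1+n)e^{q^2c^2n/2}.
\]
Now use $1+m\le(1+n)(1+v)$ and take $q$ close to $1$.
\end{proof}

For $y\in\mathbb N$, call a pair $(m,x)$ with $m\ge0$ and $x\in\mathcal G_m\cap V$ \emph{$y$-large} if $\ell_m(x)\ge e^{-\xi y}$.

\begin{lem}\label{lem-count}
Almost surely, the following hold as $y\to\infty$.
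\begin{enumerate}
\item[(a)] There are at most $e^{2y+o(y)}$ pairs which are $y$-large.
\item[(b)] For large $y$ and every $z\in X$, fewer than $y^4$ of the pairs $(m,z_m)$ are $y$-large.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem-crit-moment} with $n=0$, the expected number of $y$-large pairs at level $m$, on $\mathcal A_b$, is at most $Ce^{\beta y}(1+m)^{-5/4}$. Sum over $m$, apply Borel--Cantelli, and let $\beta\downarrow2$. This proves (a). The sum over $m>e^{10y}$ is $O(e^{(\beta-5/2)y})$. So a.s., for large $y$, every $y$-large pair has $m\le e^{10y}$.

Suppose that (b) fails for such a $y$ and some $z$. Let $m\le e^{10y}$ be the last level at which $(m,z_m)$ is $y$-large, and put $x=z_m$. For $i\le m$ we have $|z_i-x|\le e^{-i}/50$, so $\ell_i(z_i)\le e^{-\xi T_i(x)}Y_i$. Hence, on $\mathcal A_b$ and for large $y$, one of the following events occurs:
\begin{itemize}
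\item $\max_{i\le m}Y_i>e^{\xi y}$;
\item the walk $(T_i(x))_{i\le m}$ stays above $-11y$, and visits $[-11y,2y]$ at least $y^4$ times.
\end{itemize}
Let $\mathcal E_{m,x}$ be their union. By~\eqref{eq-Y}, the first event has $\wt\PP$-probability $O(e^{-Ay})$ for every $A$. From any point of $[-11y,2y]$, the walk is below $-11y$ after $y^2$ steps with probability bounded away from zero. By the strong Markov property, the second event has $\wt\PP$-probability at most $Ce^{-cy^2}$.

By~\eqref{eq-tilt} and Cauchy--Schwarz,
\[
\PP[(m,x)\text{ is $y$-large},\ \mathcal E_{m,x}]\le e^{2y}\,\EE\big[\ell_m(x)^{2/\xi};\mathcal E_{m,x}\big]\le Ce^{2y-2m}\,\wt\PP[\mathcal E_{m,x}]^{1/2}.
\]
The sum over $x\in\mathcal G_m\cap V$, $m\le e^{10y}$ and $y\in\mathbb N$ is finite. Borel--Cantelli gives (b).
\end{proof}

\subsection{Upper bound for quantum dimension}

\begin{proof}[Proof of Theorem~\ref{thm-critical}]
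For $x\in\mathcal G_n$, put
\begin{equation}\label{eq-cells}
X_{n,x}:=\{z\in X:z_n=x\},\qquad X_{n,x}^m:=\{z_m:z\in X_{n,x}\}\quad(m\ge n).
\end{equation}
Note that $\#X_{n,x}^m\le Ce^{2(m-n)}$. Let $R_{n,x}:=\sup\{\ell_m(x'):m\ge n,\ x'\in X_{n,x}^m\}$. Group the terms of~\eqref{eq-chain} by size and use Lemma~\ref{lem-count}(b). This shows that, uniformly as $R_{n,x}\to0$,
\begin{equation}\label{eq-diamR}
\diam X_{n,x}\le2\sum_{y:\,e^{-\xi y}\le R_{n,x}}y^4e^{-\xi(y-1)}\le R_{n,x}^{1-o(1)}.
\end{equation}

\step{Step 1: the bound $2/\xi$.}
Let $y$ be so large that every pair at level $0$ is $y$-large. For $z\in X$, let $n-1$ be the last level $m$ at which $(m,z_m)$ is $y$-large. By Lemma~\ref{lem-count}(a), the pair $(n,z_n)$ takes at most $e^{2y+o(y)}$ values as $z$ varies. For two points with the same value, every term in~\eqref{eq-chain} is less than $e^{-\xi y}$. As in~\eqref{eq-diamR}, these points are within $D_h$-distance $e^{-\xi y+o(y)}$. Hence $\dQ X\le2/\xi$. This proves the theorem when $\dE X=2$.

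\step{Step 2: the case $s=\dE X<2$.}
Fix $\lambda\in(\lambda_Q(s),2)$. Choose $\beta\in(2,2.1)$ so that $\lambda':=2\lambda/\beta$ satisfies $\psi(\lambda')>s$. Choose $\sigma\in(s,\psi(\lambda'))$, and let $P_n$ be as in~\eqref{eq-cover}. A weighted geometric mean of two numbers is at most their sum. With weights $1-\lambda/\beta$ and $\lambda/\beta$, this gives
\[
R_{n,x}^{\lambda/\xi}\le e^{-\lambda'T_n(x)}+R_{n,x}^{\beta/\xi}e^{(2-\lambda')T_n(x)}.
\]
By~\eqref{eq-cont}, we get $\sum_{x\in P_n}R_{n,x}^{\lambda/\xi}\le e^{o(n)}Z_n$, where
\[
Z_n:=\sum_{x\in P_n}\Big(e^{-\lambda'T_n(x)}+\sum_{m\ge n}\sum_{x'\in X_{n,x}^m}\ell_m(x')^{\beta/\xi}e^{(2-\lambda')T_n(x')}\Big).
\]
Since $-2+(2-\lambda')^2/2=-\psi(\lambda')$, Lemma~\ref{lem-crit-moment} gives $\EE[Z_n;\mathcal A_b]\le Ce^{(\sigma-\psi(\lambda')+\ep)n}$. Taking $\ep$ small, we see that $Z_n$ a.s.\ decays exponentially. Thus $\sum_n\sum_{x\in P_n}R_{n,x}^{\lambda/\xi}<\infty$. By~\eqref{eq-cover} and~\eqref{eq-diamR}, $\dQ X\le\lambda/\xi$. Now let $\lambda\downarrow\lambda_Q(s)$.
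\end{proof}

\section{Proof of the supercritical KPZ bounds}\label{sec-super}

In this section $Q<2$ and $0\le s\le p<Q^2/2$. Write $\kappa=\kappa(p)$, and put
\[
\beta:=\min\{2,\ Q+\sqrt{Q^2-2p}\}\in(Q,2],\qquad a:=\kappa\beta.
\]
Checking the two cases in the definition of $\kappa$ gives
\begin{equation}\label{eq-kappa}
0<a\le1,\qquad\psi(\beta)=2(1-a)+ap,\qquad\kappa=\frac{\beta-Q}{\beta^2/2-p}.
\end{equation}
Consider the concave function
\[
F(\lambda):=\psi(\lambda)-s-\kappa\lambda(p-s)=\wt Q\lambda-\lambda^2/2-s.
\]
We have $F(0)\le0$. Since $\kappa Q<1$, we also have $F(Q)\ge Q^2/2-p>0$. So the smaller root $\lambda_*:=\wt Q-\sqrt{\wt Q^2-2s}$ is real, it lies in $[0,\wt Q)$, and $F>0$ on $(\lambda_*,Q]$. Moreover,
\begin{equation}\label{eq-between}
\psi(\lambda_*)=s+\kappa\lambda_*(p-s)\in(s,p)\qquad\text{if }0<s<p.
\end{equation}
The right side of~\eqref{eq-super} is $\lambda_*/\xi$.

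The reason for the shift in $Q$ is that $T_m(z)$ can decrease over a long range of scales when $Q<2$. The quantum diameter of a piece of $X$ is then determined by scales much finer than the piece itself. Hausdorff dimension controls the number of pieces, while packing dimension controls how many points they contain at the finer scales.

\subsection{Upper bound for quantum dimension}

\begin{proof}[Proof of Theorem~\ref{thm-super}, upper bound]
Fix $\lambda\in(\lambda_*,Q)$. Choose $\beta'\in(Q,\beta)$ close to $\beta$, so that $\psi(\beta')>\psi(\beta)$. Then choose $p'>p$ and $\sigma>s$ close to $p$ and $s$. By~\eqref{eq-kappa} and $F(\lambda)>0$, we can arrange that
\[
c_1:=\psi(\lambda)-\sigma-\frac{a\lambda}{\beta'}(p'-\sigma)>0,\qquad c_2:=\frac\lambda{\beta'}\big(\psi(\beta')-2(1-a)-ap'\big)>0.
\]
The set $X$ is a countable union of bounded sets of upper box dimension less than $p'$. So we may assume that $X$ is bounded and $\#\{z_m:z\in X\}\le Ce^{p'm}$ for all $m$.

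Take $P_n$ as in~\eqref{eq-cover}, and use the notation~\eqref{eq-cells}. For $m=n+v$ with $v\ge0$, each point of $\mathcal G_m$ belongs to $X_{n,x}^m$ for boundedly many $x$. Therefore
\begin{equation}\label{eq-two-counts}
\sum_{x\in P_n}\#X_{n,x}^m\le C\min\{e^{\sigma n+2v},e^{p'm}\}\le Ce^{\sigma n+a(p'-\sigma)n+(2(1-a)+ap')v},
\end{equation}
where the minimum is bounded by the geometric mean with weights $1-a$ and $a$. Define
\[
Z_{n,m}:=\sum_{x\in P_n}e^{-\lambda T_n(x)}\max_{x'\in X_{n,x}^m}e^{\lambda(\eta_{n,m}(x')-Qv)}.
\]
The maximum is independent of $T_n(x)$. Since $\lambda<\beta'$, Jensen's inequality bounds its expectation by $(\#X_{n,x}^m\,e^{-\psi(\beta')v})^{\lambda/\beta'}$. H\"older's inequality for the sum over $x$, followed by~\eqref{eq-two-counts}, gives
\[
\EE Z_{n,m}\le e^{-\psi(\lambda)n}(e^{\sigma n})^{1-\lambda/\beta'}\Big(e^{-\psi(\beta')v}\sum_{x\in P_n}\#X_{n,x}^m\Big)^{\lambda/\beta'}\le Ce^{-c_1n-c_2v}.
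\]
So for $0<\zeta<c_1\wedge c_2$, a.s.\ $\sum_n\sum_{m\ge n}e^{\zeta m}Z_{n,m}<\infty$.

For $z\in X_{n,x}$,~\eqref{eq-cont} gives $T_m(z)=T_n(x)+Qv-\eta_{n,m}(z_m)+o(m)$. Combine this with~\eqref{eq-chain},~\eqref{eq-ell}, and the bound $\sum_mu_m\le2\sup_mm^2u_m$ for $u_m\ge0$. We obtain
\[
\sum_{x\in P_n}(\diam X_{n,x})^{\lambda/\xi}\le\sum_{m\ge n}e^{o(m)}Z_{n,m}.
\]
This is summable over large $n$. Hence $\dQ X\le\lambda/\xi$, and we let $\lambda\downarrow\lambda_*$.
\end{proof}

\subsection{Sets which attain the bound}

Let $f$ be nondecreasing and $2$-Lipschitz, with $f(0)=0$. Construct a compact set $X_f\subset[0,1]^2$ by dyadic subdivision, as follows. If $\lfloor f(k\log2)/\log4\rfloor$ increases at step $k$, keep all four children of each square. Otherwise keep only the lower left child. The uniform measure $\mu$ on $X_f$ satisfies $\mu(B_{e^{-t}}(x))\asymp e^{-f(t)}$ for $x\in X_f$. Consequently
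\[
\dE X_f=\liminf_{t\to\infty}f(t)/t,\qquad\dP X_f=\limsup_{t\to\infty}f(t)/t.
\]

\begin{proof}[Proof of Theorem~\ref{thm-super}, converse]
\textit{Step 1: setup.}
Suppose first that $0<s<p$. Write $\lambda=\lambda_*>0$, and put
\[
v:=\frac{p-s}{\beta^2/2-p},\qquad b_k:=(k+k_0)!,\qquad c_k:=(1+v)b_k,
\]
where $k_0$ is so large that $c_k<sb_{k+1}/p$ for all $k\ge1$. Let
\begin{equation}\label{eq-f}
f(t):=\min\Big\{pt,\ \inf_k\big(sb_k+2(t-b_k)_+\big)\Big\}.
\end{equation}
Since $\beta\le2$, we have $pc_k=sb_k+\frac12\beta^2(c_k-b_k)\le sb_k+2(c_k-b_k)$. Thus $f(t)=pt$ on $[c_{k-1},sb_k/p]$, $f(t)=sb_k$ on $[sb_k/p,b_k]$, and $f$ is concave on $[b_k,c_k]$. In particular, $\dE X_f=s$ and $\dP X_f=p$.

Let $\alpha=\beta$ on $\bigcup_k[b_k,c_k]$ and $\alpha=\lambda$ elsewhere. Define $G$ and $H$ as in Proposition~\ref{prop-thick}.

\step{Step 2: comparing $G$ and $H$.}
We have $c_{k-1}=o(b_k)$. By~\eqref{eq-kappa}, $(\beta-Q)v=\kappa(p-s)$. Also $s-\lambda^2/2=\lambda(\wt Q-\lambda)$. These identities give
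\begin{equation}\label{eq-GH}
G(c_k)=(\wt Q-\lambda)b_k+o(b_k),\qquad H(b_k)=H(c_k)=\lambda G(c_k)+o(b_k).
\end{equation}
The function $G$ decreases on each $[b_k,c_k]$ and has slope $Q-\lambda>0$ elsewhere. Since $\wt Q>\lambda$, it follows that $\liminf G(u)/u>0$. We claim that
\begin{equation}\label{eq-compare}
H(u)\ge\lambda\inf_{u'\ge u}G(u')-o(u).
\end{equation}
On $[c_{k-1},sb_k/p]$, the function $H-\lambda G$ has slope $p-\psi(\lambda)$, which is positive by~\eqref{eq-between}. So~\eqref{eq-compare} follows there from~\eqref{eq-GH}, with $u'=u$. Next, $H$ decreases on $[sb_k/p,b_k]$, and it is concave on $[b_k,c_k]$ with equal values at the endpoints. So $H(u)\ge H(c_k)$ on $[sb_k/p,c_k]$, and~\eqref{eq-compare} follows there with $u'=c_k$. This proves the claim. In particular, there is $c>0$ such that $G(u)\ge cu$ and $H(u)\ge cu$ for large $u$.

\step{Step 3: mass distribution.}
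Let $\tau\in(0,c)$, and let $\nu$ be given by Proposition~\ref{prop-thick} with $K=X_f$ and $\Phi=\{\mathrm{id}\}$. By (b), $\nu$ has no atoms. Let $A\subset\supp\nu$ have $D_h$-diameter $\delta>0$. Fix $z\in A$, and put $e^{-t}:=\sup_{w\in A}|w-z|$.

By~\eqref{eq-lower} and (a), we have $\delta\ge e^{-\xi G(n)-o(n)}$ for \emph{every} integer $n>t$. Hence, uniformly as $\delta\to0$, we have $t\to\infty$ and
\[
\inf_{u\ge t}G(u)\ge(1-o(1))\,\xi^{-1}\log\delta^{-1}.
\]
By (b),~\eqref{eq-compare}, and the linear lower bounds on $G$ and $H$,
\[
\nu\big(\overline{B_{e^{-t}}(z)}\big)\le\sup_{u\ge t}e^{-(1-\tau/c-o(1))H(u)}\le\delta^{(1-\tau/c)\lambda/\xi-o(1)}.
\]
This disk contains $A$. So the mass distribution principle gives $\dQ X_f\ge(1-\tau/c)\lambda/\xi$. Letting $\tau\downarrow0$ shows that $X_f$ a.s.\ attains the upper bound in~\eqref{eq-super}.

\step{Step 4: the remaining values.}
If $s=0$ or $s=p$, the interval~\eqref{eq-super} is a single point, and any set $X_f$ with the right dimensions attains it. Suppose that $0<s<p$. The right side of~\eqref{eq-super}, computed for $(s,p')$, is continuous in $p'\in[s,p]$, and it equals the left side when $p'=s$. So each number in the interval is the quantum dimension of a compact set with Hausdorff dimension $s$ and packing dimension $p'$, for some $p'\in[s,p]$. Take the union of this set with a compact set of Hausdorff dimension $0$ and packing dimension $p$. The added set has quantum dimension $0$ by~\eqref{eq-super}, so the union has all of the required dimensions.
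\end{proof}

\begin{remark}\label{rem-infinite}
On the set $\supp\nu$ above, $T_n$ grows linearly, so all distances in it are finite by Lemma~\ref{lem-metric}. Thus the failure of~\eqref{eq-kpz} is not caused by points at infinite distance.

Such points can occur when $Q^2/2<p\le2$ and $0<s\le p$. Take $f$ as in~\eqref{eq-f} with $b_k=k!$, and let $\alpha=\alpha_0 1_{\{f'>0\}}$ with $Q<\alpha_0<\sqrt{2p}$. Since $f'\in\{0,p,2\}$ a.e., we have $H\ge(1-\alpha_0^2/(2p))f$, so Proposition~\ref{prop-thick} applies. Also $\liminf G(t)/t=Q-\alpha_0<0$. By~\eqref{eq-lower}, the uncountably many points of $\supp\nu$ are at infinite distance from one another. So $\dQ X_f=\infty$ a.s.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AS} E. A\"id\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42, 2014.
\bibitem{Aru} J. Aru. KPZ relation does not hold for the level lines and the SLE$_\kappa$ flow lines of the Gaussian free field. arXiv:1312.1324.
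\bibitem{BKNSW} J. Barral, A. Kupiainen, M. Nikula, E. Saksman and C. Webb. Critical Mandelbrot cascades. arXiv:1206.5444.
\bibitem{BS} I. Benjamini and O. Schramm. KPZ in one dimensional random geometry of multiplicative cascades. arXiv:0806.1347.
\bibitem{Dev} C. Devlin VI. The coordinate change formula for the Liouville quantum gravity metric holds for all conformal maps simultaneously. arXiv:2603.04640.
\bibitem{DDDF} J. Ding, J. Dub\'edat, A. Dunlap and H. Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132, 2020.
\bibitem{DGcrit} J. Ding and E. Gwynne. The critical Liouville quantum gravity metric induces the Euclidean topology. arXiv:2108.12067.
\bibitem{DGuniq} J. Ding and E. Gwynne. Uniqueness of the critical and supercritical Liouville quantum gravity metrics. arXiv:2110.00177.
\bibitem{DRSV} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330, 2014.
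\bibitem{DS} B. Duplantier and S. Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185, 2011.
\bibitem{FJ} K. Falconer and X. Jin. Exact dimensionality and projection properties of Gaussian multiplicative chaos measures. arXiv:1601.00556.
\bibitem{FT} K. Falconer and S. Troscheit. Box-counting dimension in one-dimensional random geometry of multiplicative cascades. arXiv:2203.15315.
\bibitem{GHM} E. Gwynne, N. Holden and J. Miller. An almost sure KPZ relation for SLE and Brownian motion. arXiv:1512.01223.
\bibitem{GM} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. arXiv:1905.00383.
\bibitem{GP} E. Gwynne and J. Pfeffer. KPZ formulas for the Liouville quantum gravity metric. arXiv:1905.11790.
\bibitem{HMP} X. Hu, J. Miller and Y. Peres. Thick points of the Gaussian free field. arXiv:0902.3842.
\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov. $\ep$-entropy and $\ep$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.
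\bibitem{Pf} J. Pfeffer. Weak Liouville quantum gravity metrics with matter central charge $\mathbf c\in(-\infty,25)$. arXiv:2104.04020.
\bibitem{RV} R. Rhodes and V. Vargas. KPZ formula for log-infinitely divisible multifractal random measures. arXiv:0807.1036.
\bibitem{SS} P. Shmerkin and V. Suomala. Spatially independent martingales, intersections, and applications. arXiv:1409.6707.
\end{thebibliography}

\end{document}
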